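# Short proofs for broadcasting on bounded-degree DAGs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Makur, Mossel and Polyanskiy proved that a random layered network of three-input majority gates, with layers as small as logarithmic in the depth, has reconstruction threshold 1/6. We give a short proof. The network is replaced by a composition of independent monotone maps of $[0,1]$, and reconstruction follows from one independent event per layer. The same argument proves their AND–OR threshold. We also prove their two impossibility theorems for the grid, with explicit rates and without percolation theory or coding theory.

## 1. The theorems

Fix $\delta\in(0,\frac12)$ and put $\theta=1-2\delta$. A *layered DAG* $G$ has layers $V_0,V_1,\dots$ of finite sizes $L_0=1,L_1,\dots$. For $k\ge1$, each vertex of $V_k$ has at least one incoming edge, and all such edges come from $V_{k-1}$. Parallel edges are allowed.

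The root holds a uniform bit $X_0$. Each edge independently flips the bit it carries with probability $\delta$, and each non-root vertex applies a Boolean gate to the bits it receives. Let $X_k\in\{0,1\}^{V_k}$ be the state of layer $k$, and let $\sigma_k$ be its fraction of ones. Put

$$\Delta_k=\big\|\mathrm{Law}(X_k\mid G,X_0=1)-\mathrm{Law}(X_k\mid G,X_0=0)\big\|_{\rm TV}.$$

By data processing, $\Delta_k$ is nonincreasing in $k$, and it bounds the corresponding distance for $\sigma_k$.

In the *random DAG of indegree $d$*, each vertex chooses $d$ parents independently and uniformly from the previous layer. The main theorem of [1] is the following.

**Theorem 1 (majority).** *Take the random DAG with $d=3$ and majority gates, and let $\rho=3\theta/2$.*

*(a) If $\delta<1/6$, there is a constant $A=A(\delta)$ such that*
$$\sup_k\ \mathbb P\big(\mathbf 1\{\sigma_k\ge\tfrac12\}\ne X_0\big)<\tfrac12$$
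*whenever $L_k\ge A\log k$ for all large $k$. In particular, this holds when $L_k=\omega(\log k)$.*

*(b) If $\delta>1/6$ and $L_k=o(\rho^{-k})$, then $\mathbb E\Delta_k\le L_k\rho^k\to0$.*

For indegree two, define

$$g_\vee(x)=1-(1-\delta-\theta x)^2,\qquad g_\wedge(x)=(\delta+\theta x)^2,\qquad f=g_\wedge\circ g_\vee.$$

With $c=\theta(1-\delta)$, the constants of [1] are

$$\delta_*=\frac{3-\sqrt7}{4},\qquad t=\frac{2c+1-\sqrt{1+4c}}{2\theta^2},\qquad C=\max_{[0,1]}f'.$$

**Theorem 2 (AND–OR).** *Take the random DAG with $d=2$, OR gates in odd layers and AND gates in even layers.*

*(a) If $\delta<\delta_*$, there is a constant $A=A(\delta)$ such that $\sup_k\mathbb P(\mathbf 1\{\sigma_{2k}\ge t\}\ne X_0)<\frac12$ whenever $L_k\ge A\log k$ for all large $k$.*

*(b) If $\delta>\delta_*$, then $C<1$. If also $L_k=o((C+\varepsilon)^{-k/2})$ for some $\varepsilon\in(0,1-C)$, then $\mathbb E\Delta_k\to0$.*

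Since $\Delta_k$ is nonincreasing, both converses also give $\Delta_k\to0$ for almost every $G$.

The *grid* has vertices $(k,j)$ for $0\le j\le k$, with edges from $(k,j)$ to $(k+1,j)$ and $(k+1,j+1)$. A boundary vertex outputs the single bit it receives.

**Theorem 3 (AND).** *On any layered DAG in which every non-root vertex computes the AND of its inputs, $\Delta_k\le L_k\theta^k$. On the grid, $\theta^k\le\Delta_k\le(k+1)\theta^k$.*

**Theorem 4 (XOR).** *On the grid with XOR gates, $\Delta_k\le\theta^{1+\lfloor\log_2k\rfloor}$ for $k\ge1$.*

These statements contain Theorems 1–4 of [1] at full strength.

## 2. Previous work and what is new

Makur, Mossel and Polyanskiy [1] proved Theorems 1 and 2, with the converses stated for $\sigma_k$. They also proved that $\Delta_k\to0$ on the AND and XOR grids. Their journal paper [2] extends Theorem 1 to all $d\ge3$ and proves its converse for the whole layer. The grid results appear in [3]. Both papers follow the methods of [1], and these are the simplest earlier proofs known to us.

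Bresler, Guo and Polyanskiy [4] gave a computer-assisted proof of impossibility on the grid for every gate when $\delta$ is sufficiently small. The thresholds $1/6$ and $(3-\sqrt7)/4$ first arose in noisy computation [5, 6].

The earlier proof of Theorem 1(a) applies concentration at the current, random value of $\sigma_{k-1}$, so it has to condition on the history of a coupled chain. We instead sample each layer's response to every possible input in advance, and test that response at two deterministic points. The tests are independent, and monotonicity handles all other inputs. The table lists what each new proof removes.

| Result | Used in [1] but not here | Replacement |
|---|---|---|
| 1(a) | Outer fixed points and their stability; conditioning on histories; a burn-in time | A product of independent events, and the slope at $1/2$ |
| 2(a) | The same; a quartic solved by computer algebra; two-layer concentration | The same product, and a linear substitution |
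| 3 | The phase transition and edge-speed theorem for oriented percolation; two noise regimes; stopping times | One induction, valid on every layered DAG |
| 4 | Reduction to a linear code; comparison with an erasure channel | One symmetry of the noise |

As far as we know, the rates in Theorems 3 and 4 are also new for this model.

Several ingredients are borrowed.

- From [1] we keep the edge coupling, the use of summable Hoeffding bounds, the contraction estimates in 1(b) and 2(b), and the use of the two boundary edges at depth $2^m$ in Theorem 4.
- Writing a Markov chain as a composition of random monotone maps is a classical device [7, 8].
- The induction in Theorem 3 is a form of Harris's duality for additive systems [9]. Marcovici, Sablik and Taati [10] use related arguments for noisy cellular automata with a spreading symbol.
- The view of $\delta_*$ as a bifurcation of a quadratic map appears in [11].

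Besides basic properties of total variation, we use only two standard facts. The first is Hoeffding's inequality [12]: if $LY\sim\mathrm{Bin}(L,p)$ and $\gamma>0$, then $\mathbb P(Y\ge p+\gamma)$ and $\mathbb P(Y\le p-\gamma)$ are each at most $e^{-2\gamma^2L}$. The second is that $\prod p_k>0$ whenever $p_k\in(0,1]$ and $\sum(1-p_k)<\infty$.

## 3. Replacing the network by independent maps

Realize the noise by declaring each edge, independently, *open* with probability $\theta$, *stuck at 0* with probability $\delta$, or *stuck at 1* with probability $\delta$. An open edge transmits its input. Run the network twice, with the same graph and edge states, from root values 0 and 1. Call the results $X_k^-$ and $X_k^+$. The coupling inequality gives

$$\Delta_k\le\mathbb P(X_k^-\ne X_k^+\mid G).\tag{1}$$

Now take the random DAG of Theorem 1 or 2. Let $g_k(x)$ be the probability that the gate of layer $k$ outputs 1 on independent inputs of mean $\delta+\theta x$. This is an increasing function of $x$. Give the vertices independent uniform labels $U_v\in[0,1]$, and set

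$$\Phi_k(x)=\frac1{L_k}\,\#\{v\in V_k:U_v\le g_k(x)\},\qquad x\in[0,1].$$

The maps $\Phi_1,\Phi_2,\dots$ are independent and nondecreasing, and $L_k\Phi_k(x)\sim\mathrm{Bin}(L_k,g_k(x))$. Apply them in turn to the endpoints of $[0,1]$:

$$\ell_0=0,\quad r_0=1,\qquad \ell_k=\Phi_k(\ell_{k-1}),\quad r_k=\Phi_k(r_{k-1}).$$

**Lemma.** *For every $k$ and every $s\in(0,1)$,*

$$\mathbb P\big(\mathbf 1\{\sigma_k\ge s\}\ne X_0\big)=\tfrac12-\tfrac12\,\mathbb P(\ell_k<s\le r_k),\tag{2}$$

$$\mathbb E\Delta_k\le\mathbb P(\ell_k<r_k)\le L_k\,\mathbb E(r_k-\ell_k).\tag{3}$$

*Proof.* The gates are monotone, so $X_k^-\le X_k^+$ coordinatewise. Let $\sigma_k^\pm$ be the fraction of ones in $X_k^\pm$. Given the earlier layers of both runs, the pairs $(X_k^-(v),X_k^+(v))$, $v\in V_k$, are independent, with means $g_k(\sigma_{k-1}^-)$ and $g_k(\sigma_{k-1}^+)$.

The joint law of two bits $Y\le Y'$ is determined by their means. These pairs can therefore be generated as $\mathbf 1\{U_v\le g_k(\sigma_{k-1}^\pm)\}$. By induction, $(\sigma_k^-,\sigma_k^+)$ has the law of $(\ell_k,r_k)$.

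The error probability is thus $\frac12\mathbb P(\ell_k\ge s)+\frac12\mathbb P(r_k<s)$. The two events are disjoint, which gives (2). Also, $X_k^-\ne X_k^+$ exactly when $\sigma_k^-<\sigma_k^+$, and then the difference is at least $1/L_k$. Averaging (1) gives (3). ∎

## 4. Proof of Theorem 1

Here $g_k(x)=g(x)=3p^2-2p^3$, where $p=\delta+\theta x$. Hence

$$g(\tfrac12)=\tfrac12,\qquad g'(x)=6\theta p(1-p)\le g'(\tfrac12)=\rho.$$

**(a)** If $\delta<1/6$, then $g'(\frac12)>1$. So there are $0<a<\frac12<b<1$ and $\gamma>0$ with $g(a)\le a-\gamma$ and $g(b)\ge b+\gamma$. The events

$$E_k=\{\Phi_k(a)\le a\ \text{ and }\ \Phi_k(b)\ge b\},\qquad k\ge1,$$

are independent. Each has positive probability, since it occurs when all labels in layer $k$ lie in $(g(a),g(b))$. By Hoeffding's inequality, $\mathbb P(E_k^c)\le2e^{-2\gamma^2L_k}$, which is summable for any choice of $A>1/(2\gamma^2)$. Hence all the $E_k$ occur with probability $q=\prod_k\mathbb P(E_k)>0$.

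When they all occur, monotonicity gives $\ell_k\le a$ and $r_k\ge b$ for every $k$, by induction. By (2), the error probability is at most $(1-q)/2$ at every depth.

**(b)** The map $\Phi_k$ has mean $g$ and is independent of $(\ell_{k-1},r_{k-1})$. Therefore

$$\mathbb E(r_k-\ell_k)=\mathbb E\big[g(r_{k-1})-g(\ell_{k-1})\big]\le\rho\,\mathbb E(r_{k-1}-\ell_{k-1}).$$

Now (3) gives $\mathbb E\Delta_k\le L_k\rho^k$. ∎

**Remark (a deterministic network).** In (a), the majority decoder shows that $\mathbb E\Delta_k\ge q$ for all $k$. Since $\Delta_k$ is nonincreasing, $\mathbb E\inf_k\Delta_k\ge q$. So some fixed DAG has $\Delta_k\ge q$ for all $k$. This is Corollary 1 of [1].

**Remark (all indegrees).** For majority on $d=2m+1$ inputs, $g(\frac12)=\frac12$ and $g'(x)=\theta d\binom{2m}{m}(p(1-p))^m$. The proof applies unchanged with $\rho=\theta d\binom{2m}{m}4^{-m}$, and the threshold is $\rho=1$. For even $d$, random tie-breaking amounts to discarding one uniformly chosen input, the same in both runs. This gives the function $g$ of indegree $d-1$. We thus recover the thresholds of [2] for every $d\ge3$.

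## 5. Proof of Theorem 2

Here $g_k=g_\vee$ for odd $k$ and $g_k=g_\wedge$ for even $k$. Put

$$h(x)=(1-\delta-\theta x)^2,\qquad z(x)=c-\theta^2x=\theta(1-\delta-\theta x).$$

Note that $z>0$ on $[0,1]$. Since $g_\vee=1-h$ and $g_\wedge(1-y)=h(y)$, we have $f=h\circ h$. Also $h'=-2z$ and $z\circ h=c-z^2$, so

$$f'=4z(c-z^2).$$

The map $h$ sends $[0,1]$ into $(0,1)$, so it has a fixed point in $(0,1)$. At that point $z=c-z^2$, so $2z=\sqrt{1+4c}-1$ and the point is $t$. Hence

$$f(t)=t,\qquad f'(t)=(\sqrt{1+4c}-1)^2,\qquad C\le\max_{z\ge0}4z(c-z^2)=(4c/3)^{3/2}.$$

The quantity $c$ decreases with $\delta$ and equals $3/4$ at $\delta_*$. So $f'(t)>1$ when $\delta<\delta_*$, and $C<1$ when $\delta>\delta_*$.

**(a)** Choose $0<a<t<b<1$ with $f(a)<a$ and $f(b)>b$. By continuity there are $a',b'$ with

$$g_\vee(a)<a'<b'<g_\vee(b),\qquad g_\wedge(a')<a,\qquad g_\wedge(b')>b.$$

Let $(a_k,b_k)$ be $(a,b)$ for even $k$ and $(a',b')$ for odd $k$. For some $\gamma>0$ and all $k\ge1$, we then have $g_k(a_{k-1})\le a_k-\gamma$ and $g_k(b_{k-1})\ge b_k+\gamma$.

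As in Section 4, the events

$$E_k=\{\Phi_k(a_{k-1})\le a_k\ \text{ and }\ \Phi_k(b_{k-1})\ge b_k\}$$

are independent, have positive probability, and fail with probability at most $2e^{-2\gamma^2L_k}$. For $A>1/(2\gamma^2)$, they all occur with positive probability. In that case $\ell_{2k}\le a<t<b\le r_{2k}$ for all $k$, and (2) gives the claim.

**(b)** Suppose first that $L_k$ does not tend to infinity. If all labels in layer $j$ exceed $g_j(1)$, then $\Phi_j\equiv0$, and $\ell_k=r_k$ for all $k\ge j$. These events are independent. Their probabilities are at least $\delta^{2L_j}$, which is bounded away from zero along a subsequence. So one of them occurs almost surely, and (3) gives $\mathbb E\Delta_k\to0$.

Now suppose that $L_k\to\infty$. Since $g_\wedge$ is quadratic with leading coefficient $\theta^2$, the binomial variance formula gives

$$\mathbb E\,\Phi_{2k}(\Phi_{2k-1}(x))=\mathbb E\,g_\wedge(\Phi_{2k-1}(x))=f(x)+\frac{\theta^2h(x)(1-h(x))}{L_{2k-1}}.$$

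For large $k$, the derivative of the right side is at most $C+\varepsilon$ on $[0,1]$. The contraction in Section 4, applied two layers at a time, gives $\mathbb E(r_{2k}-\ell_{2k})=O((C+\varepsilon)^k)$. By (3), $\mathbb E\Delta_{2k}\to0$. Odd layers follow because $\Delta_k$ is nonincreasing. ∎

## 6. Proof of Theorem 3

Fix $G$ and use the two runs of Section 3. For $S\subseteq V_k$, put $Y^\pm(S)=\prod_{v\in S}X_k^\pm(v)$. We claim that

$$\mathbb P\big(Y^-(S)\ne Y^+(S)\big)\le\theta^k\qquad\text{for every nonempty }S\subseteq V_k.\tag{4}$$

This is trivial for $k=0$. For $k\ge1$, the bit $Y^\pm(S)$ is the AND of the outputs of the $m\ge1$ edges entering $S$. Reveal the states of these edges. If one is stuck at 0, or all are stuck at 1, then $Y^-(S)=Y^+(S)$. The remaining case has probability

$$(1-\delta)^m-\delta^m=\theta\sum_{i=0}^{m-1}(1-\delta)^i\delta^{m-1-i}\le\theta\big((1-\delta)+\delta\big)^{m-1}=\theta.$$

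In that case $Y^\pm(S)=Y^\pm(S')$, where $S'\subseteq V_{k-1}$ is the nonempty set of tails of the open edges entering $S$. The revealed states are independent of $(X_{k-1}^-,X_{k-1}^+)$, so induction proves (4).

Apply (4) to singletons. A union bound and (1) give $\Delta_k\le L_k\theta^k$.

On the grid, the vertex $(k,0)$ copies the root if the $k$ edges leading to it are all open, and otherwise does not depend on the root. Its means in the two runs therefore differ by $\theta^k$, so $\Delta_k\ge\theta^k$. ∎

## 7. Proof of Theorem 4

Describe the noise by independent flip bits $Z_e$ of mean $\delta$. With the flips fixed, changing the root adds $\binom nj\bmod2$ to the bit at $(n,j)$. If $n\in\{1,2,4,\dots\}$, then $(1+y)^n\equiv1+y^n\pmod2$, so exactly the two end bits of layer $n$ change.

Let $W_n$ be the pair of flip bits on the two boundary edges entering this layer. Complementing both bits of $W_n$ has the same effect as changing the root, on layer $n$ and hence on every later layer.

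Since $(1-\delta)^2=\theta+\delta^2$, we can sample each $W_n$ by first tossing an independent coin. With probability $\theta$, set $W_n=00$. Otherwise draw $W_n$ from the law

$$\nu(00)=\nu(11)=\frac\delta2,\qquad\nu(01)=\nu(10)=\frac{1-\delta}2,$$

which is invariant under complementation.

Condition on the coins. If some $W_n$ with $n\le k$ is drawn from $\nu$, then complementing it preserves the conditional law of the noise. So $X_k$ has the same conditional law for both root values. Hence $\Delta_k$ is at most the probability that none of these $1+\lfloor\log_2k\rfloor$ coins selects $\nu$, which is $\theta^{1+\lfloor\log_2k\rfloor}$. ∎
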